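\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{natbib}
\usepackage{times}
\usepackage{hyperref}

\renewcommand{\vec}[1]{\boldsymbol{\mathbf{#1}}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Hedge}{\textsc{Hedge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Two Voters Suffice: A Short Proof of the Condorcet Impossibility
for No-Regret Weighted Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A group that votes repeatedly may try to learn whose votes deserve more weight.
Haghtalab, Noothigattu, and Procaccia showed that this cannot be done
deterministically under a \emph{probabilistically Condorcet consistent} voting
rule: If the rule favors Condorcet winners by a gap of $\delta$, and there are
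at least $3/\delta+2$ voters, every deterministic weighting scheme can be
forced to have regret $\delta T/6$ over $T$ elections. We give a short proof
that repeats a single vote profile and compares the scheme with just two
voters. It applies to any number of voters from two upward, and raises the
bound to $\delta T/4$, which is optimal for two voters.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A committee that makes one decision after another eventually finds out which of
its members tend to be right. It is tempting to give those members a larger
say, while keeping the voting rule to which the committee is accustomed.

\citet{HNP18}, henceforth HNP, formalized this idea through \emph{no-regret
learning}. Before each election, a \emph{weighting scheme} assigns weights to
the voters; it succeeds if, in the long run, the elected alternatives are about
as good as those that the best single voter would have produced. Success is
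always possible if the weights may be drawn at random. But a committee is
unlikely to accept a lottery over voting power, so the more interesting
question is what can be done with \emph{deterministic} weights.

The main impossibility theorem of HNP (their Theorem 5.5)\footnote{Theorem
numbers, and our descriptions of proofs, refer to the arXiv version of March
2017.} says that deterministic weights fail whenever the voting rule, even a
randomized one, gives Condorcet winners a definite advantage. Our goal is to
prove this theorem in a few lines, from the definitions alone.

\subsection{Our Approach}

In the proof of HNP, the adversary builds a new vote profile in every round. It
sorts the voters by weight, collects the heaviest ones until they form a
majority, and has them support a bad alternative. The scheme is then compared
with the \emph{average} of all the voters. For this to work, the majority
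coalition must not contain much more than half of the voters. Establishing this
takes a lemma on sorted sums, two cases according to how far the coalition
overshoots half the weight, and a lower bound on the number of voters.

All of these steps serve the comparison with the uniform average. But the best
voter is at least as good as \emph{every} weighted average of voters, so we are
free to pick a more convenient one. The question becomes:
\begin{quote}
\emph{Is there a lottery over voters whose outcome no weight vector can
imitate?}
\end{quote}
There is, and it involves only two voters. Let voter $1$ favor $a$, let
everyone else favor $b$, and consider the \emph{margin} by which $a$ is more
likely to win than $b$. As voter $1$ gains a majority of the weight, the margin
jumps over an interval of length $\delta$. A lottery between voters $1$ and $2$
can place the margin at the center of that interval. The scheme must land on
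one side or the other, and the adversary makes that side the wrong one.

\subsection{Our Results}

In Section~\ref{sec:rand-rules} we prove that, under a probabilistically
Condorcet consistent rule with gap $\delta$, every deterministic weighting
scheme can be forced to have regret $\delta T/4$, for any number $n\geq 2$ of
voters (Theorem~\ref{thm:main}). This contains the theorem of HNP, which
assumes $n\geq 3/\delta+2$, and whose proof gives $\delta T/6$. As a warm-up,
Section~\ref{sec:det-rules} uses two voters to improve their lower bound for
deterministic rules from $T/n$ to $T/2$.

Section~\ref{sec:optimal}, which the proof does not depend on, shows that the
question displayed above is the right one to ask: For every voting rule, its
quantitative version determines the optimal long-run regret per round under
full information. We use this to show that the constant $1/4$ is optimal for
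two voters.

\subsection{Related Work}

The closest work is that of HNP, and we know of no other proof of their
theorem. We take from them the model, the use of two rankings with different
top alternatives, the loss vectors with values in $\{0,1/2,1\}$, and the idea
of bounding the best voter by an average. What is new in the proof is the
choice of a non-uniform average that lies inside the jump of the voting rule,
which allows the profile to stay fixed.

Defeating a deterministic learner by penalizing whichever of two options it
picks is a classical argument, usually credited to \citet{Cov65}; our proof can
be read as an adaptation of it. \citet{SN20} give a lower bound in the same
spirit for online learning with non-convex losses. In
Section~\ref{sec:optimal} we rely on the \Hedge\ algorithm of \citet{FS97}, and
the reduction to a one-round condition follows the pattern of approachability
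theory~\citep{Bla56}. More recently, \citet{LE25} have studied how to learn
weights for majority voting, but in a stochastic model and against a different
benchmark.

\section{Preliminaries}

We write $[n]\triangleq\{1,\ldots,n\}$, $\Delta(X)$ for the set of
distributions over a finite set $X$, and $\vec e_x$ for the distribution
concentrated on $x$.

\subsection{Social Choice}

There are $n\geq 2$ \emph{voters} and a set $A$ of $m\geq 2$
\emph{alternatives}. Let $\L(A)$ be the set of rankings of $A$. A \emph{vote
profile} $\vec\sigma\in\L(A)^n$ lists one ranking per voter. Only relative
weights matter, so we take a \emph{weight vector} to be an element
$\vec w\in\Delta([n])$. Together they induce the \emph{anonymous vote profile}
\[
\vec\pi_{\vec\sigma,\vec w}\triangleq\sum_{i=1}^n w_i\,\vec e_{\sigma_i}
\in\Delta(\L(A)).
\]
A \emph{voting rule} is a function $f:\Delta(\L(A))\to\Delta(A)$, where
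$f(\vec\pi)_a$ is the probability that $a$ is elected. The rule is
\emph{deterministic} if its output is always concentrated on one alternative.
Given a \emph{loss vector} $\vec\ell\in[0,1]^A$, the expected loss of the
elected alternative is $L_f(\vec\pi,\vec\ell)\triangleq f(\vec\pi)\cdot\vec\ell$.

An alternative $a$ is a \emph{Condorcet winner} in $\vec\pi$ if, for each
$x\neq a$, the rankings that place $a$ above $x$ carry more than half the
weight. In particular, an alternative that is ranked first by more than half
the weight is a Condorcet winner.

\subsection{Online Learning}

The following guarantee for \Hedge\ is used only in Section~\ref{sec:optimal}.

\begin{proposition}[{\citealp[Theorem 2.2]{CL06}}]
\label{prop:hedge}
Let $\vec z^1,\ldots,\vec z^T\in[0,1]^n$ be arbitrary, and define
$\vec p^t\in\Delta([n])$ by $p^t_i\propto\exp(-\eta\sum_{s<t}z^s_i)$, where
$\eta=\sqrt{8\ln(n)/T}$. Then
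\[
\sum_{t=1}^T\vec p^t\cdot\vec z^t-\min_{i\in[n]}\sum_{t=1}^T z^t_i
\leq\sqrt{T\ln(n)/2}.
\]
\end{proposition}

\section{Problem Formulation}

A voting rule $f$ is fixed, and $T$ elections are held. In round $t$, the
weighting scheme picks a weight vector $\vec w^t$, an adversary picks a profile
$\vec\sigma^t$ and a loss vector $\vec\ell^t$, and a winner is drawn from
$f(\vec\pi_{\vec\sigma^t,\vec w^t})$. The scheme then sees the profile and the
winner. In the \emph{full information} setting it also sees all of
$\vec\ell^t$, whereas in the \emph{partial information} setting it sees only
the loss of the winner. A lower bound for the former setting therefore applies
to the latter.

The loss of voter $i$ is the loss that would result if $i$ held all the weight,
and the \emph{regret} of the scheme is
\[
\Reg_T\triangleq
\sum_{t=1}^T L_f(\vec\pi_{\vec\sigma^t,\vec w^t},\vec\ell^t)
-\min_{i\in[n]}\sum_{t=1}^T L_f(\vec\pi_{\vec\sigma^t,\vec e_i},\vec\ell^t).
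\]
A scheme is \emph{no-regret} if its worst-case expected regret is $o(T)$. It is
\emph{deterministic} if $\vec w^t$ is a function of what it has seen before
round $t$. The adversary can then compute $\vec w^t$ from the history and
respond to it, as it does in the proofs of HNP. Our bounds hold for every
realization of the winners, and hence also in expectation.

\section{Deterministic Weights}

Both lower bounds in this section use the same kind of profile in every round:
Voter $1$ submits one ranking, and all the other voters submit another.

\subsection{Deterministic Voting Rules}
\label{sec:det-rules}

A rule $f$ is \emph{constant on unanimous profiles} if $f(\vec e_\tau)$ is the
same for all $\tau\in\L(A)$. HNP (Theorem 5.2) show that these are the only
deterministic rules that admit a deterministic no-regret scheme. We keep their
adversary, but average over two voters rather than $n$.

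\begin{theorem}
\label{thm:det}
Let $f$ be a deterministic voting rule. If $f$ is constant on unanimous
profiles, some deterministic weighting scheme has regret $0$ without using any
feedback. Otherwise, every deterministic weighting scheme can be forced to have
regret at least $T/2$, even with full information.
\end{theorem}

\begin{proof}
If $f$ is constant on unanimous profiles, all voters have the same loss, so it
suffices to always play $\vec e_1$. Otherwise, take $\tau,\tau'$ with
$f(\vec e_\tau)\neq f(\vec e_{\tau'})$. In each round, voter $1$ votes $\tau$
and the rest vote $\tau'$; the alternative elected under $\vec w^t$ has loss
$1$, and all others have loss $0$. The scheme loses $T$ in total. Voters $1$
and $2$ would elect different alternatives, so together they lose at most $1$
per round, and one of them loses at most $T/2$ in total.
\end{proof}

\subsection{Randomized Voting Rules}
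\label{sec:rand-rules}

Under a randomized rule, the scheme can hedge: It may be able to produce
outcomes that lie between those of the two voters. The following axiom limits
how finely it can do so.

\begin{definition}[HNP]
A voting rule $f$ is \emph{probabilistically Condorcet consistent with gap}
$\delta=\delta(m)>0$ if $f(\vec\pi)_a\geq f(\vec\pi)_x+\delta$ whenever $a$ is a
Condorcet winner in $\vec\pi$ and $x\neq a$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $f$ be probabilistically Condorcet consistent with gap $\delta$, and let
$n\geq 2$. Then every deterministic weighting scheme can be forced to have
regret at least $\delta T/4$, even with full information.
\end{theorem}

\begin{proof}
Take rankings $\tau$ and $\tau'$ with distinct top alternatives $a$ and $b$,
respectively. Swapping their names if necessary, assume that $f$ gives $a$ no
more probability than $b$ on the even split
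$\frac12\vec e_\tau+\frac12\vec e_{\tau'}$. Every round uses the profile
$\vec\sigma=(\tau,\tau',\ldots,\tau')$. Define the margin
\[
d(\vec w)\triangleq f(\vec\pi_{\vec\sigma,\vec w})_a-f(\vec\pi_{\vec\sigma,\vec w})_b.
\]
If $w_1>1/2$, then $a$ is a Condorcet winner, so $d(\vec w)\geq\delta$. If
$w_1\leq 1/2$, then either $b$ is a Condorcet winner or we have the even split,
so $d(\vec w)\leq 0$. Thus every margin is at distance at least $\delta/2$ from
$\delta/2$. Moreover, $d(\vec e_2)<\delta/2<d(\vec e_1)$, so there is
$p\in[0,1]$ with $p\,d(\vec e_1)+(1-p)\,d(\vec e_2)=\delta/2$.

In round $t$, let $s^t\in\{-1,1\}$ be the sign of $d(\vec w^t)-\delta/2$. The
adversary assigns loss $(1+s^t)/2$ to $a$, loss $(1-s^t)/2$ to $b$, and loss
$1/2$ to every other alternative. Any weight vector $\vec w$ then has loss
$\frac12+\frac{s^t}{2}d(\vec w)$ in that round. The total loss of the best
voter is at most the $(p,1-p)$-average of the total losses of voters $1$ and
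$2$, so
\[
\Reg_T\geq\sum_{t=1}^T\frac{s^t}{2}
\Bigl(d(\vec w^t)-p\,d(\vec e_1)-(1-p)\,d(\vec e_2)\Bigr)
=\frac12\sum_{t=1}^T\left|d(\vec w^t)-\frac{\delta}{2}\right|
\geq\frac{\delta T}{4}.\qedhere
\]
\end{proof}

In words, the adversary makes $a$ the worst alternative when voter $1$ holds a
strict majority of the weight, and the best alternative otherwise.

Dropping the assumption on $n$ matters for natural rules. For example, HNP
observe that the randomized Copeland rule has gap $\frac{2}{m(m-1)}$. With ten
alternatives, their theorem applies to committees of at least $137$ members,
whereas Theorem~\ref{thm:main} applies to committees of two.

\section{Optimal Regret}
\label{sec:optimal}

We now check that nothing is lost, in general, by comparing a scheme with a
fixed lottery over voters. For $\vec p,\vec w\in\Delta([n])$, let
\[
G(\vec p,\vec w)\triangleq\max_{\vec\sigma,\vec\ell}
\left(L_f(\vec\pi_{\vec\sigma,\vec w},\vec\ell)
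-\sum_{i=1}^n p_i\,L_f(\vec\pi_{\vec\sigma,\vec e_i},\vec\ell)\right),
\qquad
\gamma_n(f)\triangleq\sup_{\vec p}\,\inf_{\vec w}\,G(\vec p,\vec w).
\]
The maximum is attained, as there are finitely many profiles and the expression
is linear in $\vec\ell\in[0,1]^A$. It is nonnegative, as we may take
$\vec\ell=\vec 0$. In words, $\gamma_n(f)$ is the error with which weight
vectors can imitate lotteries over voters.

\begin{theorem}
\label{thm:rate}
For any voting rule $f$, in the full information setting, every deterministic
weighting scheme has worst-case regret at least $\gamma_n(f)\,T$, and some
deterministic weighting scheme has regret at most
$\gamma_n(f)\,T+\sqrt{T\ln(n)/2}+1$. In particular, a deterministic no-regret
scheme exists if and only if $\gamma_n(f)=0$.
\end{theorem}

\begin{proof}
For the lower bound, fix $\vec p$, and let the adversary answer $\vec w^t$ with
a pair $(\vec\sigma^t,\vec\ell^t)$ that attains $G(\vec p,\vec w^t)$. The best
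voter is at least as good as the $\vec p$-average of the voters, so
$\Reg_T\geq T\inf_{\vec w}G(\vec p,\vec w)$. Now take the supremum over
$\vec p$.

For the upper bound, let
$z^t_i=L_f(\vec\pi_{\vec\sigma^t,\vec e_i},\vec\ell^t)$, and let $\vec p^t$ be
as in Proposition~\ref{prop:hedge}; it depends only on earlier rounds. The
scheme plays a weight vector $\vec w^t$, selected as a fixed function of
$\vec p^t$, with $G(\vec p^t,\vec w^t)\leq\gamma_n(f)+1/T$. Its loss in round
$t$ is at most $\vec p^t\cdot\vec z^t+\gamma_n(f)+1/T$. Sum over $t$ and apply
Proposition~\ref{prop:hedge}.
\end{proof}

If $f$ is affine in $\vec\pi$, then $G(\vec p,\vec p)=0$ for all $\vec p$. This
recovers, under full information, the positive result of HNP (Theorem 5.3) for
distributions over unilaterals, which are affine. The theorem also lets us
match the bound of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:tight}
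For every $m\geq 2$ and $\delta\in(0,1]$, there is a probabilistically
Condorcet consistent rule with gap $\delta$ that admits, for two voters and
full information, a deterministic weighting scheme with regret at most
$\delta T/4+O(\sqrt{T})$.
\end{theorem}

\begin{proof}
Let $g(\vec\pi)$ elect the Condorcet winner if there is one, and otherwise the
top alternative of a ranking drawn from $\vec\pi$. Let
$f=\delta g+(1-\delta)\vec u$, where $\vec u$ is the uniform distribution on
$A$. This rule is probabilistically Condorcet consistent with gap $\delta$.

Consider any profile $\vec\sigma$ of two voters, with top alternatives $x$ and
$y$. For $w_1\in\{0,\frac12,1\}$ we have
$g(\vec\pi_{\vec\sigma,\vec w})=w_1\vec e_x+w_2\vec e_y$. Indeed, this is
immediate when one voter has all the weight, and under equal weights a
Condorcet winner exists only if it equals both $x$ and $y$. Given $\vec p$,
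choose $w_1\in\{0,\frac12,1\}$ with $|w_1-p_1|\leq 1/4$. Then, for all
$\vec\sigma$ and $\vec\ell$,
\[
L_f(\vec\pi_{\vec\sigma,\vec w},\vec\ell)
-\sum_{i=1}^2 p_i\,L_f(\vec\pi_{\vec\sigma,\vec e_i},\vec\ell)
=\delta\,(w_1-p_1)(\ell_x-\ell_y)\leq\frac{\delta}{4}.
\]
Hence $\gamma_2(f)\leq\delta/4$, and Theorem~\ref{thm:rate} completes the
proof.
\end{proof}

\section{Discussion}

We close with three remarks on the scope of the argument.

\paragraph{Seeing the votes first} One might hope to escape the impossibility
by setting the weights after the ballots are cast. This does not help. The
profile in the proof of Theorem~\ref{thm:main} never changes, so it can be
announced before the first round. The proof of HNP does not give this
conclusion, because its profile depends on the current weights.

\paragraph{The role of the axiom} We applied Condorcet consistency only to
profiles with two rankings, and only to an alternative that a strict majority
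ranks first. Theorem~\ref{thm:main} therefore holds, with the same proof, for
any rule that favors such a \emph{majority winner} by a gap of $\delta$. This
includes deterministic plurality and its mixtures with the uniform lottery (in
which plurality has positive probability).

\paragraph{What remains open} HNP ask to what extent their sufficient condition
for deterministic no-regret schemes is necessary. Theorem~\ref{thm:rate} gives
a necessary and sufficient condition under full information, but it is a
condition on a one-round game, not a social choice axiom. An axiomatic
characterization would be more informative. We also have not determined the
best constant in Theorem~\ref{thm:main} for each $n\geq 3$.

\begin{thebibliography}{9}

\bibitem[Blackwell(1956)]{Bla56}
D.~Blackwell.
An analog of the minimax theorem for vector payoffs.
\emph{Pacific Journal of Mathematics}, 6(1):1--8, 1956.

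\bibitem[Cesa-Bianchi and Lugosi(2006)]{CL06}
N.~Cesa-Bianchi and G.~Lugosi.
\emph{Prediction, Learning, and Games}.
Cambridge University Press, 2006.

\bibitem[Cover(1965)]{Cov65}
T.~M. Cover.
Behavior of sequential predictors of binary sequences.
In \emph{Transactions of the 4th Prague Conference on Information Theory,
Statistical Decision Functions, Random Processes}, 1965.

\bibitem[Freund and Schapire(1997)]{FS97}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to
boosting.
\emph{Journal of Computer and System Sciences}, 55(1):119--139, 1997.

\bibitem[Haghtalab et~al.(2018)]{HNP18}
N.~Haghtalab, R.~Noothigattu, and A.~D. Procaccia.
Weighted voting via no-regret learning.
In \emph{Proceedings of the 32nd AAAI Conference on Artificial Intelligence},
2018. arXiv:1703.04756.

\bibitem[Liu and Etesami(2025)]{LE25}
L.~Liu and J.~Etesami.
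Online mixture of experts: No-regret learning for optimal collective
decision-making.
arXiv:2510.21788, 2025.

\bibitem[Suggala and Netrapalli(2020)]{SN20}
A.~S. Suggala and P.~Netrapalli.
Online non-convex learning: Following the perturbed leader is optimal.
In \emph{Proceedings of the 31st International Conference on Algorithmic
Learning Theory}, 2020. arXiv:1903.08110.

\end{thebibliography}

\end{document}
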